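\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Types}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Exp}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{The Order of a Centreless Group\\ with Bounded Conjugacy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how large a group with trivial centre can be when each of its conjugacy classes has at most $n$ elements. The problem has its roots in work of Neumann and Vaughan-Lee from 1977 and was recently posed in this generality by Gorshkov. Earlier results bound the order by $n^{O(\log^3 n)}$. We prove the following matching upper and lower bounds for such groups:
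\begin{enumerate}
\item The largest possible order is $n^{\frac14\log_3 n+O(1)}$.
\item The largest possible order of a Sylow $p$-subgroup is $n^{\frac14\log_q n+O(1)}$, where $q=p$ for odd $p$ and $q=4$ for $p=2$.
\item The largest number of generators that can be needed is $\frac18(\log_2 n)^2+O(\log n)$.
\end{enumerate}
All the implied constants are absolute.
\end{abstract}

\section{Introduction}

\paragraph{Background}
A group is called \emph{$n$-BFC} if each of its conjugacy classes has at most $n$ elements. B.~H.~Neumann~\cite{Neu54} showed that the derived subgroup $G'$ of such a group $G$ is finite, and Wiegold~\cite{Wie57} gave the first explicit bound on its order. That bound was improved by P.~M.~Neumann and Vaughan-Lee~\cite{NVL77}, by Segal and Shalev~\cite{SS99}, and by Guralnick and Mar\'oti~\cite{GM11}, who proved $|G'|<n^{(7+\log n)/2}$ for $n>1$. (Logarithms are to base $2$ unless another base is shown.)

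The index of the centre cannot be bounded in terms of $n$, as extraspecial groups show. However, P.~Hall~\cite{Hal56} proved that the second centre $Z_2(G)$ has finite index whenever $G'$ is finite, and Podoski and Szegedy~\cite{PS05} proved that $|G:Z_2(G)|\le |G'|^{2\log|G'|}$. In particular, an $n$-BFC group with trivial centre is finite, and its order is bounded in terms of $n$.

\paragraph{The centreless problem}
Let $f(n)$ denote the largest order of an $n$-BFC group with trivial centre. Groups without nontrivial abelian normal subgroups are well understood in this respect: their order is less than $n^4$ by~\cite{SS99}, and less than $n^2$ by~\cite{GM11}. Neumann and Vaughan-Lee~\cite{NVL77} asked whether the bound $n^2$ holds for perfect groups with trivial centre (see also~\cite[Problem 20.30]{Kou}).

Gorshkov~\cite{Gor26} recently considered arbitrary groups with trivial centre. He proved $f(n)\le n^{64\log^5 n}$ without using the classification of finite simple groups, and posed the problem of finding the exact bound. He conjectured that $f(n)\le n^2-n$. He also asked whether $f$ is at least polynomially bounded, whether the conjecture holds for soluble groups, and whether $O(\log n)$ generators always suffice. The best upper bound that we can extract from the literature is $f(n)\le n^{O(\log^3 n)}$, obtained by combining the two estimates of~\cite{GM11} and~\cite{PS05} quoted above.

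The difficulty lies in the central chief factors. The noncentral ones force conjugacy classes to be large, so there cannot be many of them. A central chief factor, on the other hand, makes no direct contribution to any class size.

\paragraph{Overview of our results}
We determine $f(n)$ up to a polynomial factor, and solve two related extremal problems with the same precision. For a prime $p$, put $q_p=p$ if $p$ is odd, and put $q_2=4$. Let $n\ge2$.
\begin{itemize}
\item We show that
\[
n^{\frac14\log_3 n-1}\;\le\; f(n)\;\le\; n^{\frac14\log_3 n+806}.
\]
The same upper bound holds for the index of the hypercentre in an arbitrary $n$-BFC group.

\item For every prime $p$, the largest order of a Sylow $p$-subgroup in an $n$-BFC group with trivial centre lies between $n^{\frac14\log_{q_p}n-1}$ and $n^{\frac14\log_{q_p}n+806}$.

\item Every $n$-BFC group with trivial centre can be generated by at most $\frac18\log^2 n+806\log n$ elements, and some need at least $\frac18\log^2 n-\log n$. Thus the order is maximized in characteristic $3$, while the number of generators is maximized in characteristic $2$.
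\end{itemize}

The lower bounds come from elementary metabelian groups, so Gorshkov's conjecture fails and his three questions have negative answers. The main contribution is the upper bounds. They use three published results, stated in Section~\ref{sec:prelim}, that depend on the classification of finite simple groups. We have not optimized the constant $806$. The upper bounds apply to perfect groups, but we do not determine the best leading constant for that class.

Our proof cuts the Fitting subgroup into layers, one for each noncentral abelian chief factor, and embeds each layer in a group of derivations. If a module occurs $m$ times as a chief factor, its layers resemble the rows of a group of $m\times m$ triangular matrices. We bound from below the class size of a random element, and deduce that these matrices almost commute. This leaves room for only about $m^2/4$ free entries, as in Schur's theorem on commuting matrices~\cite{Sch05}.

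Several ingredients are adapted from earlier work. The use of fixed spaces on chief factors to estimate class sizes follows~\cite{NVL77,SS99,GM11}, and the counting of derivations through chief factors follows~\cite{AG84}. The idea of deducing large rank from the leading positions of a space of matrices goes back to Meshulam~\cite{Mes85}. The inequality in Appendix~\ref{sec:mantel} is a perturbed form of Mantel's theorem~\cite{Man07}.

\section{Preliminaries}\label{sec:prelim}

We write $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$. Modules are right modules and are written additively. The $p$-part of $|G|$ is denoted by $|G|_p$, and the least number of generators of $G$ by $d(G)$. The Fitting subgroup $F(G)$ is the direct product of the largest normal $p$-subgroups $O_p(G)$, and it centralizes every chief factor of $G$. The subgroup $O^p(G)$ is the smallest normal subgroup whose quotient is a $p$-group; it has no nontrivial quotient that is a $p$-group.

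Except in Section~\ref{sec:lower} and Corollary~\ref{cor:hyper}, $G$ is a finite $n$-BFC group with trivial centre, where $n\ge2$. We put $\ell=\log n$.

\paragraph{Results from the literature}
We use the following three facts.
\begin{enumerate}
\item[(F1)] \cite[Theorem 1.1]{GM11} Let $V$ be a finite-dimensional module for a finite group $H$, and let $N$ be a normal subgroup of $H$ with no trivial composition factor on $V$. For every $g\in H$, the average of $\dim C_V(h)$ over $h\in Ng$ is at most $\frac12\dim V$.
\item[(F2)] \cite[Theorem 1.10]{GM11} If $H$ is a finite $n$-BFC group with $n>1$, then $|H|\le n^2k(F(H))$, where $k$ counts conjugacy classes. In particular, $|H:F(H)|\le n^2$.
\item[(F3)] \cite[Theorem A]{AG84} If $U$ is a faithful irreducible $\F_pH$-module for a finite group $H$, then $|H^1(H,U)|<|U|$.
\end{enumerate}

\paragraph{Chief factors and class sizes}
Consider a series of normal subgroups of $G$ and an element $g\in G$. Intersecting the series with $C_G(g)$ shows that $|C_G(g)|\le\prod_X|C_X(g)|$, where $X$ runs over the factors of the series. Hence any collection $X_1,\dots,X_r$ of factors, taken from distinct positions of one such series, satisfies
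\begin{equation}\label{eq:class}
\sum_{i=1}^r\log|X_i:C_{X_i}(g)|\le\ell\qquad\text{for every }g\in G.
\end{equation}

Fix a chief series $1=G_0<G_1<\dots<G_s=G$, and write $W_j=G_j/G_{j-1}$. Let $\Types$ be a set of representatives, up to $G$-isomorphism, of the noncentral abelian factors $W_j$. For $W\in\Types$, let $p(W)$ be its characteristic, and define
\[
I_W=\{j: W_j\cong W\},\qquad m_W=|I_W|,\qquad x_W=m_W\log|W|,\qquad S=\sum_{W\in\Types}x_W.
\]
Averaging \eqref{eq:class} over $g\in G$ and applying (F1) with $N=G$ gives
\begin{equation}\label{eq:S}
S\le2\ell.
\end{equation}

\paragraph{Derivations}
Let $K$ be a group and $W$ a $K$-module. A \emph{derivation} is a map $\delta\colon K\to W$ such that $\delta(ab)=\delta(a)^b+\delta(b)$. The derivations form an abelian group $\Der(K,W)$, of order at most $|W|\cdot|H^1(K,W)|$. Suppose that a normal subgroup $L$ of $K$ acts trivially on $W$. Then the restriction of a derivation to $L$ is a $K$-equivariant homomorphism, and the derivations that vanish on $L$ form a copy of $\Der(K/L,W)$.

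We need derivations of $O^p(G)$ with values in modules that are irreducible for $G$ but possibly not for $O^p(G)$. The next two propositions deal with this.

\begin{proposition}\label{prop:restrict}
Let $W\in\Types$, $p=p(W)$ and $K=O^p(G)$.
\begin{enumerate}
\item[(a)] The $K$-module $W$ is a direct sum of nontrivial irreducible modules.
\item[(b)] For every finite $\F_pK$-module $U$, we have $|\Hom_K(W,U)|\le|U|$.
\item[(c)] If $W'$ is an irreducible $\F_pG$-module and $\Hom_K(W',W)\ne0$, then $W'\cong W$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Clifford's theorem, $W$ is a semisimple $K$-module. The subspace $C_W(K)$ is $G$-invariant. It is not all of $W$, because the $p$-group $G/K$ has no nontrivial irreducible module in characteristic $p$. Hence $C_W(K)=0$, which proves (a).

A Sylow $p$-subgroup $Q$ of $G$ fixes a nonzero vector $v\in W$. Since $G=QK$, this vector generates $W$ as a $K$-module. A $K$-homomorphism on $W$ is therefore determined by its value at $v$, which proves (b).

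For (c), the $p$-group $G/K$ acts on the nonzero $\F_p$-space $\Hom_K(W',W)$, so it fixes a nonzero element. That element is a $G$-isomorphism.
\end{proof}

\begin{proposition}\label{prop:der}
Let $W\in\Types$, $p=p(W)$ and $K=O^p(G)$. Let $N\le C_K(W)$ be normal in $G$, and let $\mu$ be the number of factors isomorphic to $W$ in a $G$-chief series from $N$ to $K$. Then
\[
|\Der(K/N,W)|\le|W|^{\mu+2}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:restrict}(a), it is enough to prove $|\Der(K/N,U)|\le|U|^{\mu+2}$ for each irreducible $K$-submodule $U$ of $W$. Put $L=C_K(U)$. By (F3), at most $|U|^2$ derivations vanish on $L$. It remains to bound the number of $K$-equivariant homomorphisms $L/N\to U$.

Intersect $L$ with a $G$-chief series from $N$ to $K$. Each factor $X$ of that series gives a $K$-invariant subgroup $Y_X$ of $X$, and the number we want is at most $\prod_X|\Hom_K(Y_X,U)|$. If $X$ is nonabelian, then $Y_X$ is a normal subgroup of $X$ and so is perfect. If $X$ is abelian of order prime to $p$, then so is $Y_X$. In both cases $\Hom_K(Y_X,U)=0$.

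In the remaining case, $X$ is an irreducible $\F_pG$-module. It is semisimple for $K$, so $Y_X$ is a direct summand and $|\Hom_K(Y_X,U)|\le|\Hom_K(X,U)|$. By Proposition~\ref{prop:restrict}(b) and (c), the right side is at most $|U|$ if $X\cong W$, and equals $1$ otherwise. The product is thus at most $|U|^\mu$.
\end{proof}

\section{Metabelian groups of large order}\label{sec:lower}

In this section we prove the lower bounds. The construction uses Schur's commutative algebra of matrices, and we claim no priority for it.

Let $q\ge3$ be a power of a prime $p$, let $t\ge1$, and let $V=V_1\oplus V_2$ with $V_1=V_2=\F_q^t$. Extend each $\F_q$-linear map $\theta\colon V_1\to V_2$ to $V$ by letting it vanish on $V_2$. Any two such maps have product zero, so
\[
A=\{c(1+\theta): c\in\F_q^\times,\ \theta\in\Hom_{\F_q}(V_1,V_2)\}
\]
is a subgroup of $\GL(V)$ isomorphic to $\F_q^\times\times\F_q^{t^2}$. Define $\Gamma(q,t)=V\rtimes A$.

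\begin{proposition}\label{prop:example}
The group $\Gamma=\Gamma(q,t)$ has trivial centre and is $q^{2t}$-BFC. Moreover,
\[
|\Gamma'|=q^{2t},\qquad|\Gamma|=(q-1)q^{t^2+2t},\qquad d(\Gamma)\ge t^2\log_pq.
\]
\end{proposition}

\begin{proof}
Since $A$ acts faithfully on $V$, a central element lies in $V$. It is fixed by a scalar $c\ne1$, so it is zero. The same scalar gives $[V,c]=V$, and $\Gamma/V$ is abelian, so $\Gamma'=V$. Every conjugacy class lies in a coset of $\Gamma'$ and hence has at most $q^{2t}$ elements. The order is clear from the definition. Finally, $\Gamma$ maps onto the elementary abelian $p$-group $\F_q^{t^2}$.
\end{proof}

For instance, $\Gamma(3,2)$ is $81$-BFC and has order $13122$, which exceeds $81^2$.

\begin{theorem}\label{th:lower}
For every $n\ge2$ and every prime $p$, there is an $n$-BFC group $\Gamma$ with trivial centre such that
\[
\log|\Gamma|_p\ge\frac{\log^2n}{4\log q_p}-\log n.
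\]
For $p=2$, it can be chosen to satisfy $d(\Gamma)\ge\frac18\log^2n-\log n$ as well.
\end{theorem}

\begin{proof}
Put $q=q_p$, $y=\frac12\log_qn$ and $t=\lfloor y\rfloor$. Take $\Gamma=\Gamma(q,t)$, or the trivial group if $t=0$. Then $q^{2t}\le n$ and $t^2\ge y^2-2y$, so
\[
t^2\log q\ge\frac{\log^2n}{4\log q}-\log n.
\]
Both claims now follow from Proposition~\ref{prop:example}.
\end{proof}

\section{Layers of the Fitting subgroup}\label{sec:layers}

We now turn to the upper bounds. By (F2), it suffices to bound the groups $O_p(G)$. In this section we decompose them into layers, and we estimate the layers attached to chief factors of large dimension.

Fix a prime $p$, and put $P=O_p(G)$ and $K=O^p(G)$. For $0\le j\le s$, let
\[
P_j=\{z\in P: [a,z]\in G_j\text{ for all }a\in K\}.
\]
These are normal subgroups of $G$, and $P_s=P$. The group $G$ acts on the $p$-group $P_0=C_P(K)$ through the $p$-group $G/K$. If $P_0$ were nontrivial, it would therefore contain a nontrivial central element of $G$. Hence $P_0=1$.

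For $j\ge1$ and $z\in P_j$, define
\[
\delta_z\colon K\to W_j,\qquad\delta_z(a)=[a,z]\,G_{j-1}.
\]
The index $j$ will always be clear from the context.

\begin{proposition}\label{prop:layer}
The quotient $P_j/P_{j-1}$ is trivial unless $W_j$ is a noncentral chief factor of $p$-power order. In that case, the map $z\mapsto\delta_z$ embeds $P_j/P_{j-1}$ in $\Der(K,W_j)$, and
\begin{equation}\label{eq:action}
\delta_{z^g}(a)=\delta_z\bigl(a^{g^{-1}}\bigr)^g\qquad(g\in G,\ a\in K).
\end{equation}
\end{proposition}

\begin{proof}
By definition, $\delta_z$ is trivial exactly when $z\in P_{j-1}$. Its values lie in the image of $P\cap G_j$. So if $P_j\ne P_{j-1}$, then $W_j$ is a $p$-group, and hence is elementary abelian. The identity $[ab,z]=[a,z]^b[b,z]$ shows that $\delta_z$ is a derivation. Since $P$ centralizes $W_j$, the identity $[a,zy]=[a,y][a,z]^y$ shows that $\delta_{zy}=\delta_z+\delta_y$. Equation~\eqref{eq:action} follows from $[a,z^g]=[a^{g^{-1}},z]^g$. Finally, if $W_j$ is central, then $\delta_z$ is a homomorphism from $K$ to a $p$-group, so it is trivial.
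\end{proof}

\begin{definition}
For $W\in\Types$ and $j\in I_W$, the \emph{layer} $D_j$ is the $G$-module $P_j/P_{j-1}$ formed with the prime $p=p(W)$. We identify it with its image in $\Der(K,W_j)$. We write
\[
\Delta_W=\sum_{j\in I_W}\log|D_j|.
\]
\end{definition}

Proposition~\ref{prop:layer} gives
\begin{equation}\label{eq:Op}
\log|O_p(G)|=\sum_{W\in\Types:\ p(W)=p}\Delta_W.
\end{equation}
Because $F(G)$ is the direct product of the groups $O_p(G)$, the layers for all primes occur together as factors of one normal series of $G$. Thus \eqref{eq:class} applies to them, and to the factors of any $G$-invariant refinement.

Call $W\in\Types$ \emph{large} if its dimension over the prime field is at least $32$, and \emph{small} otherwise. A crude estimate is enough for the large modules.

\begin{corollary}\label{cor:large}
For every $W\in\Types$, we have $\Delta_W\le x_W^2/\log|W|+2x_W$.
\end{corollary}

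\begin{proof}
Proposition~\ref{prop:der}, with $N=1$, gives $|D_j|\le|W|^{m_W+2}$ for each of the $m_W$ indices $j\in I_W$.
\end{proof}

\section{Bounds for chief factors of small dimension}\label{sec:small}

In this section we obtain the sharp factor $1/4$ for the small modules. Let $W\in\Types$ be small. Put $p=p(W)$, and keep the notation $P$, $K$ and $P_j$ of Section~\ref{sec:layers}. Let $q=q(W)$ be the order of the field $\End_G(W)$, and let $w=w(W)$ be the dimension of $W$ over that field. Thus
\[
|W|=q^w\le p^{31}.
\]
Put $L=C_K(W)$. This subgroup is normal in $G$ and contains $K\cap P$.

Let $k\in I_W$. We filter the layer $D_k$ according to where a derivation first fails to vanish:
\[
D_{k,j}=\{\delta\in D_k:\delta(L\cap G_j)=0\}\quad(0\le j\le s),\qquad X_{k,j}=D_{k,j-1}/D_{k,j}\quad(1\le j\le s).
\]
By \eqref{eq:action}, these are $G$-modules. Also $D_{k,0}=D_k$.

\begin{definition}
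An index $j$ is \emph{exceptional} for $k$ if $G$ acts nontrivially on $X_{k,j}$. It is a \emph{source} of $k$ if $X_{k,j}\ne0$ and $G$ acts trivially on $X_{k,j}$. Let $e_k$ be the number of exceptional indices for $k$, and let $s_k$ be the number of sources of $k$.
\end{definition}

\begin{proposition}\label{prop:sources}
Every source $j$ of $k$ belongs to $I_W$. For such a $j$, there are a derivation $\eta_j\in D_{k,j-1}$ and a $G$-isomorphism $\varphi_j\colon W_j\to W_k$ such that
\begin{equation}\label{eq:phi}
\eta_j(b)=\varphi_j(bG_{j-1})\qquad\text{for all }b\in L\cap G_j.
\end{equation}
Moreover,
\begin{equation}\label{eq:row}
\log_q|D_k|\le s_k+w(17+e_k).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $X_{k,j}\ne0$, and put $Y=(L\cap G_j)/(L\cap G_{j-1})$. Restriction of derivations gives a $G$-equivariant embedding of $X_{k,j}$ in $\Hom_K(Y,W_k)$. In particular $Y\ne1$, so the natural map $Y\to W_j$ is an isomorphism. The chief factor $W_j$ thus has a nontrivial homomorphism to a $p$-group, so it is an elementary abelian $p$-group. Proposition~\ref{prop:restrict} now gives $W_j\cong W$ and $|X_{k,j}|\le|W|$.

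If $j$ is a source, then $X_{k,j}$ embeds in $\Hom_G(W_j,W_k)$. Hence $|X_{k,j}|\le q$, and every nonzero element of $X_{k,j}$ induces an isomorphism. This gives \eqref{eq:phi}.

It remains to bound $D_{k,s}$, which embeds in $\Der(K/L,W)$. Write $|W|=p^d$. The group $K/L$ embeds in $\GL_d(\F_p)$, whose Sylow $p$-subgroups have order $p^{d(d-1)/2}$. So at most $(d-1)/2\le15$ of the $G$-chief factors between $L$ and $K$ are isomorphic to $W$. Proposition~\ref{prop:der} gives $|D_{k,s}|\le|W|^{17}$. Multiplying the bounds for all the factors of the filtration proves \eqref{eq:row}.
\end{proof}

The following proposition is the central step. It says that if a layer has many sources whose own layers are large, then a random element of $P$ moves it in many independent directions.

\begin{proposition}\label{prop:random}
Suppose that $k$ has $h$ sources $j$ with $|D_j|\ge p^h$. If $z$ is chosen uniformly from $P$, then
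\[
\Exp_z\,\log|D_k:C_{D_k}(z)|\ge\tfrac12\,h\log p.
\]
\end{proposition}

\begin{proof}
For $z\in P$ and $\delta\in D_k$, define $(z*\delta)(a)=\delta(a^z)$. Since $P$ centralizes $W_k$, equation~\eqref{eq:action} shows that this is conjugation by $z^{-1}$ on $D_k$. It is a left action, and the image of the linear map $\delta\mapsto z*\delta-\delta$ has order $|D_k:C_{D_k}(z)|$.

Let $j$ be a source of $k$, and let $y\in P_j$. For $a\in K$, the commutator $[a,y]$ lies in $K\cap P\cap G_j\le L\cap G_j$. It therefore acts trivially on $W_k$, and \eqref{eq:phi} gives
\[
\eta_j(a^y)=\eta_j\bigl(a[a,y]\bigr)=\eta_j(a)+\eta_j([a,y])=\eta_j(a)+\varphi_j(\delta_y(a)).
\]
In other words,
\begin{equation}\label{eq:move}
y*\eta_j=\eta_j+\varphi_j\circ\delta_y\qquad(y\in P_j),
\end{equation}
where $\delta_y\in D_j$. In particular, $P_{j-1}$ fixes $\eta_j$. As $\varphi_j$ is injective, $y*\eta_j$ is uniformly distributed on a set of size $|D_j|$ when $y$ is uniform in $P_j$.

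Let $j_1>j_2>\dots>j_h$ be the given sources, and put $v_r=z*\eta_{j_r}-\eta_{j_r}$. Fix $r$ and condition on the coset $zP_{j_r}$. Thus $z=z_0y$, with $z_0$ fixed and $y$ uniform in $P_{j_r}$. For $i<r$, we have $P_{j_r}\le P_{j_i-1}$, so $y$ fixes $\eta_{j_i}$. Hence $v_1,\dots,v_{r-1}$ are determined by the conditioning. Their $\F_p$-span has at most $p^{h-1}$ elements. On the other hand,
\[
v_r=z_0*(y*\eta_{j_r})-\eta_{j_r}
\]
is uniformly distributed on a set of size $|D_{j_r}|\ge p^h$. So $v_r$ lies outside that span with probability at least $1-1/p\ge1/2$.

Summing over $r$, the expected dimension of the span of $v_1,\dots,v_h$ is at least $h/2$. All these vectors lie in the image of $\delta\mapsto z*\delta-\delta$, which completes the proof.
\end{proof}

We now combine these estimates for all the small modules.

\begin{theorem}\label{th:small}
There are numbers $R_W\ge0$, indexed by the small $W\in\Types$, such that
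\[
\Delta_W\le\frac{x_W^2}{4\,w(W)^2\log q(W)}+R_W\qquad\text{and}\qquad\sum_{W\text{ small}}R_W\le800\,\ell.
\]
\end{theorem}

\begin{proof}
Let $W$ be small and $k\in I_W$. Let $h_k\ge0$ be the largest integer $h$ such that $k$ has at least $h$ sources $j$ with $|D_j|\ge p^h$. Define
\[
a_k=\log_q|D_k|,\qquad\varepsilon_k=h_k+1+w(17+e_k).
\]
By the maximality of $h_k$, at least $s_k-h_k$ of the sources $j$ of $k$ have $|D_j|<p^{h_k+1}$. These sources lie in $I_W$ and satisfy $a_j\le h_k+1\le\varepsilon_k$. Together with \eqref{eq:row}, this gives
\[
a_k\le\varepsilon_k+\bigl|\{j\in I_W:a_j\le\varepsilon_k\}\bigr|\qquad\text{for all }k\in I_W.
\]
Proposition~\ref{prop:mantel} in the appendix then yields $\sum_ka_k\le m_W^2/4+5\sum_k\varepsilon_k$. Multiplying by $\log q$ and using $x_W=m_Ww\log q$, we obtain the first assertion with
\[
R_W=5\sum_{k\in I_W}\varepsilon_k\log q.
\]

It remains to bound the sum of these errors. In the sums below, $k$ runs over the sets $I_W$ for all small $W$, and $p_k$ is the characteristic of $W_k$.

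First choose $z$ uniformly from $F(G)$. Its component in $O_{p_k}(G)$ is uniform, and its other components act trivially on $D_k$. Apply \eqref{eq:class} to the layers and take expectations. By Proposition~\ref{prop:random},
\[
\sum_kh_k\log p_k\le2\ell.
\]

Next choose $g$ uniformly from $G$. If $j$ is exceptional for $k$, then the kernel of the action on $X_{k,j}$ is a proper subgroup of $G$. So with probability at least $1/2$ we have $|X_{k,j}:C_{X_{k,j}}(g)|\ge p_k$. Applying \eqref{eq:class} to the factors $X_{k,j}$ and taking expectations gives
\[
\sum_ke_k\log p_k\le2\ell.
\]

Finally, $\log q\le\log|W_k|\le31\log p_k$, so
\[
\varepsilon_k\log q\le31h_k\log p_k+31e_k\log p_k+18\log|W_k|.
\]
By the last two estimates and \eqref{eq:S}, the sum of these quantities is at most $62\ell+62\ell+36\ell=160\ell$.
\end{proof}

\section{Bounds for the whole group}\label{sec:main}

It remains to add up the contributions of the different modules. For $W\in\Types$, define
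\[
c_W=\begin{cases}
1/\log|W|&\text{if $W$ is large},\\[2pt]
1/\bigl(4\,w(W)^2\log q(W)\bigr)&\text{if $W$ is small}.
\end{cases}
\]
These are the coefficients of $x_W^2$ in Corollary~\ref{cor:large} and Theorem~\ref{th:small}. Inequality~\eqref{eq:S} alone would lose a factor of $4$ in the final bound. We recover this factor by averaging over a suitable coset.

\begin{proposition}\label{prop:quad}
For every $U\in\Types$, with $p=p(U)$, we have
\[
c_U\,x_U\,S\le\frac{\ell^2}{4\log q_p}.
\]
\end{proposition}

\begin{proof}
Put $\gamma=1/(4\log q_p)$. When $U$ is small, write $q=q(U)$ and $w=w(U)$. There are three cases.

\medskip
\noindent\textbf{Case 1: $U$ is small and $w=1$.}
Here $G$ acts on $U$ as a nontrivial subgroup of $\F_q^\times$. Hence $q\ge q_p$, so $c_U\le\gamma$. Put $N=C_G(U)$, and choose $g$ such that $Ng$ generates the cyclic group $G/N$.

Consider any $W\in\Types$. If $N$ centralizes $W$, then $C_W(g)$ is a proper $G$-submodule of $W$, so every element of $Ng$ acts on $W$ without nonzero fixed vectors. This applies in particular to $W=U$. If $N$ does not centralize $W$, then by Clifford's theorem $N$ has no trivial composition factor on $W$, and (F1) applies. Averaging \eqref{eq:class} over $Ng$ therefore gives
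\[
x_U+\tfrac12(S-x_U)\le\ell.
\]
Thus $x_U+S\le2\ell$, and so $x_US\le\ell^2$.

\medskip
\noindent\textbf{Case 2: $U$ is small and $q=w=2$.}
Here $c_U=1/16=\gamma/2$. The image of $G$ in $\GL_2(\F_2)$ is irreducible, so it contains an element of order $3$. That element has no nonzero fixed vector, and \eqref{eq:class} gives $x_U\le\ell$. By \eqref{eq:S}, $x_US\le2\ell^2$.

\medskip
\noindent\textbf{Case 3: all other modules.}
We claim that $c_U\le\gamma/4$. If $U$ is large, then $\log|U|\ge32\log p\ge16\log q_p$, and the claim follows. If $U$ is small, we need $w^2\log q\ge4\log q_p$. This is clear when $w\ge2$ and $q\ge q_p$. The only other possibility is $q=2$ and $w\ge3$, and then $w^2\log q\ge9>8=4\log q_2$. This proves the claim. By \eqref{eq:S}, $x_US\le S^2\le4\ell^2$.

\medskip
In each case $c_Ux_US\le\gamma\ell^2$, as required.
\end{proof}

The following theorem contains all our upper bounds.

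\begin{theorem}\label{th:main}
Let $G$ be a finite $n$-BFC group with trivial centre, where $n\ge2$. For each prime $p$, let $\lambda_p\in[0,1]$, and put $\kappa=\sup_p\lambda_p/(4\log q_p)$. Then
\[
\sum_p\lambda_p\log|G|_p\le\kappa\log^2n+806\log n.
\]
\end{theorem}

\begin{proof}
Write $\lambda_W=\lambda_{p(W)}$. By (F2) and \eqref{eq:Op},
\[
\sum_p\lambda_p\log|G|_p\le2\ell+\sum_{W\in\Types}\lambda_W\Delta_W.
\]
Apply Corollary~\ref{cor:large} to the large modules and Theorem~\ref{th:small} to the small ones. With \eqref{eq:S}, this gives
\[
\sum_{W\in\Types}\lambda_W\Delta_W\le\sum_{W\in\Types}\lambda_Wc_Wx_W^2+4\ell+800\ell.
\]
If $\Types$ is empty, we are done. Otherwise choose $U\in\Types$ to maximize $\lambda_Uc_Ux_U$. By Proposition~\ref{prop:quad},
\[
\sum_{W\in\Types}\lambda_Wc_Wx_W^2\le\lambda_Uc_Ux_US\le\kappa\ell^2.\qedhere
\]
\end{proof}

Three choices of the weights give the bounds announced in the introduction.

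\begin{corollary}\label{cor:main}
Let $G$ be a finite $n$-BFC group with trivial centre, where $n\ge2$, and let $p$ be a prime. Then
\[
|G|\le n^{\frac14\log_3n+806},\qquad
|G|_p\le n^{\frac14\log_{q_p}n+806},\qquad
d(G)\le\tfrac18\log^2n+806\log n.
\]
For every $n$ and $p$, each bound is attained or exceeded by some such group once $806$ is replaced by $-1$.
\end{corollary}

\begin{proof}
For the first bound, take all the weights equal to $1$; the least value of $q_p$ is $q_3=3$. For the second, give weight $1$ to $p$ and weight $0$ to every other prime.

For the third, take $\lambda_p=1/\log p$. The left side of Theorem~\ref{th:main} is then the number of prime factors of $|G|$, counted with multiplicity. By Lagrange's theorem, this number is at least $d(G)$. We have $\log p\cdot\log q_p=2$ for $p=2$, and $\log p\cdot\log q_p\ge(\log3)^2>2$ for odd $p$. Hence $\kappa=1/8$.

The last assertion follows from Theorem~\ref{th:lower}, applied with the primes $3$, $p$ and $2$ respectively.
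\end{proof}

Every conjugacy class lies in a coset of $G'$. So Corollary~\ref{cor:main} also gives
\[
|G|\le|G'|^{\frac14\log_3|G'|+806}
\]
for every finite group with trivial centre, and the groups $\Gamma(3,t)$ show that the leading term is sharp here too. Passing to a quotient removes the hypotheses on finiteness and on the centre.

\begin{corollary}\label{cor:hyper}
Let $G$ be any $n$-BFC group, finite or infinite, with $n\ge2$. Its hypercentre $Z_\infty(G)$ satisfies
\[
|G:Z_\infty(G)|\le n^{\frac14\log_3n+806}.
\]
\end{corollary}

\begin{proof}
The subgroup $G'$ is finite~\cite{Neu54}, so $Z_2(G)$ has finite index~\cite{Hal56}. The upper central series therefore stabilizes after finitely many steps, and $G/Z_\infty(G)$ is a finite group with trivial centre. A quotient of an $n$-BFC group is $n$-BFC, so Corollary~\ref{cor:main} applies.
\end{proof}

\appendix
\section{A perturbed form of Mantel's inequality}\label{sec:mantel}

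Consider a directed graph on $m$ vertices in which every edge starts at a vertex of in-degree zero. Such a graph is bipartite, so it has at most $m^2/4$ edges. The proof of Theorem~\ref{th:small} needs the following approximate version, in which $a_k$ plays the role of the in-degree of $k$.

\begin{proposition}\label{prop:mantel}
Let $a_1,\dots,a_m$ and $\varepsilon_1,\dots,\varepsilon_m$ be nonnegative real numbers such that
\[
a_k\le\varepsilon_k+\bigl|\{j:a_j\le\varepsilon_k\}\bigr|\qquad\text{for every }k.
\]
Then $\sum_ka_k\le m^2/4+5\sum_k\varepsilon_k$.
\end{proposition}

\begin{proof}
Choose $k$ to maximize $a_k-5\varepsilon_k$. Put $\varepsilon=\varepsilon_k$, $A=\{j:a_j\le\varepsilon\}$ and $u=|A|-4\varepsilon$. By the choice of $k$ and the hypothesis,
\[
a_j\le u+5\varepsilon_j\qquad\text{for every }j.
\]
If $u\le m/4$, summing over $j$ gives the result.

Suppose instead that $u>m/4$. Use the displayed bound for $j\notin A$, and the bound $a_j\le\varepsilon$ for $j\in A$. Since $|A|=u+4\varepsilon$, we obtain
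\[
\sum_ja_j-5\sum_j\varepsilon_j\le(m-|A|)u+|A|\varepsilon=(m-u)u+\varepsilon\,(|A|-4u).
\]
The first term on the right is at most $m^2/4$. The second is at most zero, because $|A|\le m<4u$.
\end{proof}

\end{document}
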